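\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\QZ}{\QQ_p/\ZZ_p}
\newcommand{\lr}{\longrightarrow}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Main Conjecture via Jacobians]{The Iwasawa Main Conjecture of constant ordinary abelian varieties via Jacobians}
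\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Iwasawa Main Conjecture for a constant ordinary abelian variety over a $\ZZ_p^d$-extension of a function field of characteristic $p$, a theorem of Lai, Longhi, Tan and Trihan. Both halves of the Selmer group are read off from one Frobenius matrix over the Iwasawa algebra. The characteristic polynomial of this matrix is found by counting points on curves.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Lai, Longhi, Tan and Trihan \cite{LLTT}. Throughout, $K$ is a global function field whose constant field $\FF$ has $q$ elements and characteristic $p$ (any prime), and $A/\FF$ is an ordinary abelian variety of dimension $g$. We are given a $\ZZ_p^d$-extension $L/K$, $d\geq1$, whose set $S$ of ramified places is finite. Put $\Gamma:=\Gal(L/K)$ and $\La:=\ZZ_p[[\Gamma]]$. We write $X_p(A/L)$ for the Pontryagin dual of $\Sel_{p^\infty}(A/L)$, $\chi$ for the characteristic ideal (zero for a non-torsion module), and $L(A,\omega,s)$ for the Hasse--Weil $L$-function twisted by $\omega$.

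\begin{maintheorem}\label{t:main}
The $\La$-module $X_p(A/L)$ is finitely generated, and there is an element $\cL_{A,L}\in\La$ with the following two properties. First,
\begin{equation}\label{e:interp}
\omega(\cL_{A,L})=*_{A,L,\omega}\cdot L(A,\omega,1)
\end{equation}
for every continuous character $\omega\colon\Gamma\to\CC^\times$, where the factor $*_{A,L,\omega}$ is explicit. Second,
\begin{equation}\label{e:imc}
\chi\big(X_p(A/L)\big)=(\cL_{A,L}).
\end{equation}
\end{maintheorem}

The element $\cL_{A,L}$, defined in \eqref{e:padicL}, is that of \cite{LLTT}. Formula \eqref{e:interp} is Theorem \ref{t:interp}, and \eqref{e:imc} is proved in \S\ref{su:proof}.

The proof of \eqref{e:imc} in \cite{LLTT} rests on three substantial results: Crew's main conjecture for class groups \cite{Crew,BLT}, the algebraic functional equation of \cite{LLTT1}, and Tan's specialization formula \cite{Tan14}. We use none of them. Our inputs are Kummer theory, Tsen's theorem, standard facts on abelian varieties and Jacobians, and Weil's theorems on curves and their $L$-functions.

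The Selmer group over a layer of $L/K$ is the sum of an \'etale and a multiplicative part, and both can be written in terms of the Jacobian of that layer (\S\ref{su:jac}). If we enlarge the Tate modules of these Jacobians by the divisors above $S$, their limit becomes a free $\La$-module (\S\ref{su:free}). Frobenius acts on it by a matrix $\Phi$. The enlargement changes the dual of the \'etale part by a pseudo-null module, and does not change the multiplicative part at all. So both characteristic ideals are given by determinants formed from $\Phi$ (\S\ref{su:char}). Finally, a count of fixed points shows that $\det(1-u\Phi)$ is the Stickelberger series up to a unit (\S\ref{su:stick}).

Several ingredients are known, and we prove them here to keep the argument complete. The use of Jacobians for constant abelian varieties goes back to Milne \cite{Mi68}. The enlarged Tate module is that of Deligne's Picard $1$-motive. Its freeness is due to Nakajima \cite{Nak} and Greither and Popescu \cite{GP}, and we take from \cite{GP} its description by functions and the computation of its invariants by Hilbert's Theorem 90. Such modules were studied along towers by Mazur and Wiles \cite{MW}, Bley and Popescu \cite{BP} and Cais \cite{Cais}. In particular, for geometric towers totally ramified at $S$, \cite[Theorems D and E]{Cais} shows the same contrast between the two parts on the level of Dieudonn\'e modules. The determinant formula is in substance a case of results of Crew \cite{Crew} and Emerton and Kisin \cite{EK}; see also \cite{GP}, and \cite{BLT} for an earlier approach that avoids crystalline cohomology.

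Our contribution is the direct deduction of Theorem \ref{t:main} from the one matrix $\Phi$, together with short proofs of these ingredients. The recent papers \cite{Tan26,TTT} concern ordinary elliptic curves over $K$, and in \cite{Tan26} the constant case is derived from earlier results.

\section{Settings and preliminary results}

\subsection{Basic notation}\label{su:not}
Fix embeddings of $\bar\QQ$ into $\CC$ and into $\bar\QQ_p$. Let $k:=\bar\FF$, and let $\phi\in\Gal(k/\FF)$ be the $q$-th power map. On the $k$-points of an $\FF$-variety, $\phi$ acts as the Frobenius endomorphism, which we also call $\phi$. For an abelian variety $B$, the symbols $B[p^m]$, $B[p^\infty]$ and $T_pB$ refer to $k$-points, while $B_{p^m}$ and $B_{p^\infty}$ are the group schemes. We write $N^\phi$ and $N_\phi$ for the kernel and cokernel of $1-\phi$ on $N$. On tensor products $\phi$ acts diagonally.

Put $\Gamma_n:=\Gamma/\Gamma^{p^n}=\Gal(K_n/K)$ and $\La_n:=\ZZ_p[\Gamma_n]$. Let $C_n/\FF$ be the smooth projective curve with function field $K_n$, and put
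\[
Y_n:=C_n\times_\FF k,\qquad F_n:=K_n\otimes_\FF k,\qquad J_n:=\Pic^0_{C_n/\FF}.
\]
The curve $Y_n$ may be disconnected. Then $F_n$ is the product of the function fields of its components and, over $k$, $J_n$ is the product of their Jacobians. The symbol $\Div^0$ denotes divisors of degree zero on every component. Let $\Sigma_n\subset Y_n$ be the set of points above $S$, and $U_n$ its complement.

The group $\Gamma$ acts on points by the rule $(\sigma f)(\sigma y)=f(y)$, and this action commutes with $\phi$. The action of $\Gamma_n$ on $U_n(k)$ is free. If $[v]\in\Gamma$ is the arithmetic Frobenius at a place $v\notin S$, then
\begin{equation}\label{e:fibre}
\phi^{\deg v}y=[v]^{-1}y\qquad\text{for all $y\in Y_n(k)$ above $v$.}
\end{equation}

If $S=\emptyset$, class field theory shows that $L$ is the constant $\ZZ_p$-extension. Then $Y_n\simeq\Gamma_n\times Y_0$, compatibly in $n$. In this case $\phi$ acts on the set of components as $\Fr_q^{-1}$, where $\Fr_q$ is the image of $\phi$ in $\Gamma$.

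\subsection{Iwasawa modules}
Let $\sharp$ be the involution of $\La$ induced by $\gamma\mapsto\gamma^{-1}$. We apply it entrywise to matrices and coefficientwise to power series. Pontryagin duals carry the contragredient action.

For a finitely generated torsion $\La$-module $N$ one has $\chi(N)=\prod\mathfrak p^{\operatorname{length}N_{\mathfrak p}}$, the product being over the primes of height one. Thus $\chi$ is multiplicative in short exact sequences. By elementary divisors over each $\La_{\mathfrak p}$, the cokernel of a square matrix has characteristic ideal generated by the determinant. Both statements remain true for non-torsion modules.

We denote by $\La\langle u\rangle$ the ring of power series over $\La$ whose coefficients tend to $0$, that is, tend to $0$ $p$-adically in each $\La_n$.

\subsection{Unit roots}
The next lemma is classical. The proof follows Weil's argument for $\ell$-adic Tate modules (cf.\ \cite[\S19]{Mum}).

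\begin{lemma}\label{l:unit}
Let $\pi$ be an endomorphism of an abelian variety $B/k$, with characteristic polynomial $P\in\ZZ[x]$. Suppose that $\pi$ is bijective on $B(k)$ and has zero differential. Then the eigenvalues of $\pi$ on $T_pB$ are the roots of $P$ that are $p$-adic units, with the same multiplicities.
\end{lemma}

\begin{proof}
Let $P_0$ be the characteristic polynomial of $\pi$ on $T_pB$. Its roots are units, since $\pi$ is an automorphism of $T_pB$. Let $P_1\in\ZZ_p[x]$ be the monic factor of $P$ that carries the unit roots.

If $f\in\ZZ[x]$ and $p\nmid f(0)$, then $f(\pi)$ is an \'etale isogeny. So its kernel on $B(k)$ has order $\deg f(\pi)=\prod_{P(\gamma)=0}f(\gamma)$. The $p$-part of this order is $|\det(f(\pi)\mid T_pB)|_p^{-1}$, and $f(\gamma)$ is a unit whenever $|\gamma|_p<1$. Hence
\[
\prod_{P_0(\gamma)=0}|f(\gamma)|_p=\prod_{P_1(\gamma)=0}|f(\gamma)|_p .
\]
By continuity this holds for all $f\in\ZZ_p[x]$ with $f(0)\in\ZZ_p^\times$. Take $f=h+p^j$, where $h$ is a monic irreducible factor of $P_0P_1$. For large $j$ the two sides are nonzero constant multiples of $p^{-je_0\deg h}$ and $p^{-je_1\deg h}$, where $e_i$ is the multiplicity of $h$ in $P_i$. Therefore $e_0=e_1$.
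\end{proof}

Let $\alpha_1,\dots,\alpha_g$ be the eigenvalues of $\phi$ on $T_pA$. They are also its eigenvalues on $T_pA^t$, because the dual variety $A^t$ is isogenous to $A$. By the lemma and the symmetry $\gamma\mapsto q/\gamma$, the characteristic polynomial of $\phi$ on $A$ has roots $\alpha_i$ and $\beta_i:=q/\alpha_i$. The $\alpha_i$ are $p$-adic units of complex absolute value $q^{1/2}$, so none of them is a root of unity.

For $f\in\La\langle u\rangle$ put
\[
f_A:=\prod_{i=1}^g f(\alpha_i^{-1}).
\]
This element lies in $\La$, by invariance under $\Gal(\bar\QQ_p/\QQ_p)$. The map $f\mapsto f_A$ is multiplicative and commutes with $\sharp$.

\section{The Frobenius matrix}

\subsection{Selmer groups and Jacobians}\label{su:jac}
Recall that $\Sel_{p^\infty}(A/L)$ is the direct limit of the groups
\[
\Sel_{p^\infty}(A/K_n)=\ker\Big(\coh^1_{\rm fl}(K_n,A_{p^\infty})\lr\prod_w\coh^1_{\rm fl}(K_{n,w},A)\Big).
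\]
Since $A$ has good reduction everywhere, $A(C_n)=A(K_n)$ and $\coh^1(C_n,A)$ is the Tate--Shafarevich group of $A/K_n$ \cite[II, Lemma 5.5]{ADT}. The Kummer sequences over $C_n$ and over $K_n$ then give the standard identification (see also \cite[\S5]{Ces})
\begin{equation}\label{e:flat}
\Sel_{p^\infty}(A/K_n)=\coh^1_{\rm fl}(C_n,A_{p^\infty}).
\end{equation}

\begin{proposition}\label{p:selmer}
There are $\Gamma$-equivariant isomorphisms
\[
\Sel_{p^\infty}(A/K_n)\simeq\Hom(T_pJ_n,A[p^\infty])^\phi\oplus\Hom(T_pA^t,J_n[p^\infty])^\phi .
\]
Restriction to $K_{n+1}$ is induced on the first summand by the norm $J_{n+1}\to J_n$, and on the second by the pull-back $J_n\to J_{n+1}$.
\end{proposition}

\begin{proof}
The group $\coh^0(Y_n,A_{p^\infty})$ is a product of copies of $A[p^\infty]$, one for each component, and $\phi^{p^n}$ preserves each copy. As no $\alpha_i$ is a root of unity, $1-\phi^{p^n}$ is surjective on this group, and hence so is $1-\phi$. By \eqref{e:flat} and the Hochschild--Serre spectral sequence,
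\[
\Sel_{p^\infty}(A/K_n)=\coh^1_{\rm fl}(Y_n,A_{p^\infty})^\phi .
\]
Since $\FF$ is perfect, $A_{p^m}$ is the product of its \'etale and connected parts. Since $A$ is ordinary, the connected part is the Cartier dual of the \'etale part of $A^t_{p^m}$. So over $k$, compatibly with $\phi$,
\[
A_{p^m}=A[p^m]\times\Hom(T_pA^t,\mu_{p^m}).
\]
Now use the canonical isomorphisms
\[
\coh^1(Y_n,\ZZ/p^m)=\Hom(T_pJ_n,\ZZ/p^m),\qquad \coh^1_{\rm fl}(Y_n,\mu_{p^m})=J_n[p^m],
\]
and let $m\to\infty$. The first says that abelian \'etale covers of a curve come from its Albanese variety \cite[\S9]{JV}, so it is functorial for norms. The second is Kummer theory, so it is functorial for pull-backs.
\end{proof}

\subsection{A free Iwasawa module}\label{su:free}
For an abelian group $N$ write $N/p^m:=N/p^mN$ and $\widehat N:=\varprojlim N/p^m$. The map $\Div^0(Y_n)\to J_n(k)$ is onto, and its kernel is $F_n^\times$ modulo locally constant functions. As $k^\times$ and $J_n(k)$ are divisible, the snake lemma gives
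\[
0\lr J_n[p^m]\lr F_n^\times/p^m\lr\Div^0(Y_n)/p^m\lr0 .
\]
In the limit, $\widehat{F_n^\times}$ maps onto $\widehat{\Div^0(Y_n)}$ with kernel $T_pJ_n$. Let $M_n\subset\widehat{F_n^\times}$ be the preimage of $D_n:=\Div^0(\Sigma_n)\otimes\ZZ_p$. We obtain an exact sequence of free $\ZZ_p$-modules of finite rank
\begin{equation}\label{e:M}
0\lr T_pJ_n\lr M_n\lr D_n\lr0 .
\end{equation}
It is compatible with $\Gamma$, $\phi$, norms and pull-backs.

\begin{proposition}\label{p:free}
There are an integer $r$ and $\La_n$-linear isomorphisms $M_n\simeq\La_n^r$ with the following properties. The norm $M_{n+1}\to M_n$ is the natural projection. The pull-back $M_n\to M_{n+1}$ replaces each element of $\Gamma_n$ by the sum of its preimages in $\Gamma_{n+1}$.
\end{proposition}

\begin{proof}
If $S=\emptyset$, then $M_n=T_pJ_n=\La_n\otimes T_pJ_0$ and the claim is clear. Suppose that $S\neq\emptyset$. Every component of $Y_n$ meets $\Sigma_n$, so $\Div^0(Y_n)/\Div^0(\Sigma_n)=\Div(U_n)$, a free abelian group. Hence $\widehat{F_n^\times}/M_n=\widehat{\Div(U_n)}$. This is torsion-free, so we get exact sequences
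\begin{equation}\label{e:Mmod}
0\lr M_n/p^m\lr F_n^\times/p^m\lr\Div(U_n)/p^m\lr0 .
\end{equation}
For every subgroup $H\subset\Gamma_n$ we have
\begin{equation}\label{e:tsen}
\coh^1(H,F_n^\times)=\coh^2(H,F_n^\times)=0 .
\end{equation}
Indeed, Shapiro's lemma reduces this to Galois extensions of function fields over $k$, where it follows from Hilbert's Theorem 90 and Tsen's theorem.

The group $F_n^\times$ has no $p$-torsion, so \eqref{e:tsen} gives $\coh^1(\Gamma_n,F_n^\times/p)=0$. For a finite $p$-group $G$, an $\FF_p[G]$-module with trivial $\coh^1$ is free \cite[IX, \S4]{Ser}. Thus $F_n^\times/p$ is free over $\FF_p[\Gamma_n]$. So is $\Div(U_n)/p$, because $\Gamma_n$ acts freely on $U_n(k)$. By \eqref{e:Mmod}, $M_n/p$ is projective over this local ring, hence free. Lifting a basis and comparing $\ZZ_p$-ranks, we see that $M_n$ is free over $\La_n$.

Now let $H:=\Gal(K_{n+1}/K_n)$. Pull-back identifies $F_n^\times/p^m$ with $(F_{n+1}^\times/p^m)^H$, by \eqref{e:tsen}. It also identifies $\Div(U_n)/p^m$ with $(\Div(U_{n+1})/p^m)^H$. By \eqref{e:Mmod} and a limit over $m$, it is an isomorphism $\iota\colon M_n\to M_{n+1}^H$. We have $\iota\circ\Nm=\sum_{h\in H}h$. As $M_{n+1}$ is free, this sum induces an isomorphism $(M_{n+1})_H\to M_{n+1}^H$. Therefore the norm induces $(M_{n+1})_H\simeq M_n$, and by Nakayama's lemma a basis of $M_n$ lifts to a basis of $M_{n+1}$. Choose bases inductively in this way. The norm is then the projection, and the formula for $\iota\circ\Nm$ describes the pull-back.
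\end{proof}

Thus $M:=\varprojlim M_n=\La^r$. Let $\Phi$ be the matrix of $\phi$ on $M$, and put
\[
\Delta(u):=\det(1-u\Phi)\in\La[u].
\]

\subsection{The characteristic ideal}\label{su:char}

\begin{theorem}\label{t:alg}
The $\La$-module $X_p(A/L)$ is finitely generated, and
\[
\chi\big(X_p(A/L)\big)=(\Delta_A\cdot\Delta_A^\sharp).
\]
\end{theorem}

\begin{proof}
Proposition \ref{p:selmer} gives a decomposition $X_p(A/L)=X_1\oplus X_2$. Put $V:=\Hom(T_pA,\ZZ_p)$ and $V':=\Hom(T_pA^t,\ZZ_p)$. On each of these $\phi$ has eigenvalues $\alpha_i^{-1}$. Triangularizing, we see that $1-\phi$ has determinant $\Delta_A$ on both of the free $\La$-modules $M\otimes V$ and $M\otimes V'$. Note also that the inertia group of each $v\in S$ is infinite, since $\Gamma$ is torsion-free. Choose an element $\sigma_v\neq1$ in it.

\emph{The \'etale part.} We have $X_1=\varprojlim(T_pJ_n\otimes V)_\phi$, the limit being along norms. Since $\phi$ has finite order on $D_n$ and no $\alpha_i$ is a root of unity, $1-\phi$ is injective on $D_n\otimes V$. Apply the snake lemma to \eqref{e:M} tensored with $V$, and pass to the inverse limit, which is exact on compact groups. With $D:=\varprojlim D_n$ we get
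\[
0\lr X_1\lr(M\otimes V)_\phi\lr(D\otimes V)_\phi\lr0 .
\]
The module $D$ is a quotient of $M$ and is killed by $\prod_{v\in S}(\sigma_v-1)\neq0$. So $1-\phi$ is an injective endomorphism of the finitely generated torsion module $D\otimes V$. By multiplicativity of $\chi$, its cokernel has characteristic ideal $(1)$. Hence $X_1$ is finitely generated and $\chi(X_1)=(\Delta_A)$.

\emph{The multiplicative part.} The ramification indices above $S$ are unbounded powers of $p$. So the pull-back of $D_n$ lies in $p^mD_{n'}$ once $n'$ is large, and $\varinjlim D_n\otimes\QZ=0$. By \eqref{e:M} and Proposition \ref{p:free},
\[
\varinjlim J_n[p^\infty]=\varinjlim M_n\otimes\QZ=I^r,\qquad\text{where } I:=\varinjlim\La_n\otimes\QZ .
\]
Thus $X_2$ is dual to the kernel of $R$ on $I^{rg}$, where $R$ is the matrix of $1-\phi$ on $M\otimes V'$. The pairings $\langle\sum a_\gamma\gamma,\sum b_\gamma\gamma\rangle=\sum a_\gamma b_\gamma$ identify $\La$ with the Pontryagin dual of $I$, and make $\lambda^\sharp$ adjoint to $\lambda$. Therefore $X_2$ is the cokernel of the transpose of $R^\sharp$ on $\La^{rg}$. It is finitely generated and $\chi(X_2)=(\Delta_A^\sharp)$.
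\end{proof}

\section{The Main Conjecture}

\subsection{The Stickelberger series}\label{su:stick}
Put $\nabla(u):=1-\Fr_q u$ if $S=\emptyset$, and $\nabla(u):=1$ otherwise. The Stickelberger series is
\[
\Theta(u):=\nabla(u)\prod_{v\notin S}\big(1-[v]u^{\deg v}\big)^{-1}\in\La[[u]].
\]
A character $\omega$ of $\Gamma$ is always taken to be of finite order; every continuous complex character is. Let $S_\omega\subset S$ be its set of ramified places. Then $\omega(\Theta)(u)=E(\omega,u)Z(\omega,u)$, where
\begin{align*}
Z(\omega,u)&:=\prod_{v\notin S_\omega}\big(1-\omega([v])u^{\deg v}\big)^{-1},\\
E(\omega,u)&:=\omega(\nabla)(u)\prod_{v\in S\setminus S_\omega}\big(1-\omega([v])u^{\deg v}\big).
\end{align*}
We need two classical facts.
\begin{enumerate}
\item[(W1)] The series $Z(\omega,u)$ is a rational function, with poles only on the complex circles $|u|=1$ and $|u|=q^{-1}$ \cite[VII, Theorems 4 and 6]{Weil}.
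\item[(W2)] Let $\pi$ be a nonconstant endomorphism, with zero differential, of a connected smooth projective curve over $k$. Then $\pi$ has $1-\tr(\pi)+\deg\pi$ fixed points, where $\tr(\pi)$ is the sum of the characteristic roots of $\pi$ on the Jacobian \cite[Proposition 11.2]{JV}.
\end{enumerate}

\begin{proposition}\label{p:det}
The series $Q:=\Theta^\sharp/\Delta$ is a unit of $\La\langle u\rangle$. In particular, $\Theta\in\La\langle u\rangle$.
\end{proposition}

\begin{proof}
Fix $n$, and let $Q_n\in1+u\La_n[[u]]$ be the image of $Q$. We must show that the coefficients of $Q_n$ and of $Q_n^{-1}$ tend to $0$. Write $uQ_n'/Q_n=\sum_{m\geq1}c_mu^m$. We first prove that $c_m\to0$.

For a free $\La_n$-module $N$ of finite rank with an endomorphism $\phi$,
\[
u\frac{d}{du}\log{\det}_{\La_n}(1-u\phi\mid N)^{-1}=\frac1{|\Gamma_n|}\sum_{m\geq1}\sum_{\sigma\in\Gamma_n}\Tr_{\ZZ_p}(\sigma\phi^m\mid N)\,\sigma^{-1}u^m .
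\]
Each factor of $Q_n$ comes from such a determinant. The module $M_n$ has determinant $\Delta$. By \eqref{e:fibre}, the permutation module on the points above $v\notin S$ has determinant $1-[v]^{-1}u^{\deg v}$. If $S=\emptyset$, the permutation module on the components of $Y_n$ has determinant $\nabla^\sharp$.

Put $\pi:=\sigma\phi^m$, and let $e$ be the number of components of $Y_n$ that $\pi$ preserves. Set $\epsilon:=1$ if $S=\emptyset$, and $\epsilon:=0$ otherwise. By \eqref{e:M},
\[
\Tr(\pi\mid M_n)=\Tr(\pi\mid T_pJ_n)+\#\Sigma_n^\pi-(1-\epsilon)e .
\]
So the coefficient of $\sigma^{-1}$ in $|\Gamma_n|\,c_m$ is
\begin{align*}
\#U_n(k)^\pi+\Tr(\pi\mid M_n)-\epsilon e
&=\#Y_n(k)^\pi-e+\Tr(\pi\mid T_pJ_n)\\
&=eq^m-\big(\tr(\pi\mid J_n)-\Tr(\pi\mid T_pJ_n)\big).
\end{align*}
The last step is (W2), applied to the preserved components; the others contribute neither fixed points nor trace. By Lemma \ref{l:unit}, the term in parentheses is the sum of the non-unit characteristic roots of $\pi$ on $J_n$. Since $\pi^{p^n}=\phi^{mp^n}$, each of these is a root of unity times the $m$-th power of a non-unit root of $\phi$. Hence $c_m\to0$.

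Let $\omega$ be a character of $\Gamma_n$. By (W1), $\omega(Q_n)$ is rational, so
\[
\omega(Q_n)=\prod_{j=1}^s(1-\gamma_ju)^{a_j}
\]
with distinct $\gamma_j\in\bar\QQ_p^\times$ and nonzero integers $a_j$. Then $\sum_ja_j\gamma_j^m=-\omega(c_m)$. By Vandermonde, $a_j\gamma_j^m$ is a linear combination of $\omega(c_m),\dots,\omega(c_{m+s-1})$ with coefficients independent of $m$. It therefore tends to $0$, which means that $|\gamma_j|_p<1$. So the coefficients of $\omega(Q_n)^{\pm1}$ tend to $0$ for every $\omega$. By Fourier inversion on $\Gamma_n$, so do those of $Q_n^{\pm1}$.
\end{proof}

Following \cite{LLTT}, we can now define
\begin{equation}\label{e:padicL}
\cL_{A,L}:=\Theta_A\cdot\Theta_A^\sharp=\prod_{i=1}^g\Theta(\alpha_i^{-1})\,\Theta^\sharp(\alpha_i^{-1})\in\La .
\end{equation}

\subsection{Interpolation of the $L$-function}
The computation in this subsection is the one in \cite{LLTT}. By definition,
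\[
L(A,\omega,s)=\prod_{i=1}^gZ(\omega,\alpha_iq^{-s})\,Z(\omega,\beta_iq^{-s}).
\]
Let $\kappa$ be the genus of $K$, let $\sum f_v\,v$ be the conductor of $\omega$, and put $N_\omega:=2\kappa-2+\sum f_v\deg v$. The functional equation \cite[VII, Theorems 4 and 6]{Weil} reads
\begin{equation}\label{e:fe}
Z(\omega,u)=W(\omega)\,(q^{1/2}u)^{N_\omega}\,Z\big(\omega^{-1},(qu)^{-1}\big).
\end{equation}

To write down the root number $W(\omega)$, view $\omega$ as an idele class character, with uniformizers corresponding to arithmetic Frobenius elements. Choose a nontrivial character $\Psi$ of $\mathbf A_K/K$. Let $\mathfrak m_v\subset O_v$ be the maximal ideal and valuation ring of $K_v$, and let $\mathfrak m_v^{-n_v}$ be the largest fractional ideal on which $\Psi_v$ is trivial. Choose an idele $b$ with $\operatorname{ord}_vb_v=n_v+f_v$ for all $v$. Then
\[
W(\omega)=\omega(b)\prod_{v\in S_\omega}\Big(q^{-f_v\deg v/2}\sum_{x\in(O_v/\mathfrak m_v^{f_v})^\times}\omega_v(x)^{-1}\Psi_v(x/b_v)\Big).
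\]

\begin{theorem}\label{t:interp}
Formula \eqref{e:interp} holds for every $\omega$, with
\[
*_{A,L,\omega}=\prod_{i=1}^g\Big(W(\omega^{-1})\,(q^{1/2}\alpha_i^{-1})^{N_\omega}\,E(\omega,\alpha_i^{-1})\,E(\omega^{-1},\alpha_i^{-1})\Big).
\]
\end{theorem}

\begin{proof}
By (W1), the denominator of $Z(\omega^{\pm1},u)$ does not vanish at $\alpha_i^{-1}$. Multiplying by it, we see that the $p$-adic sum of the series $\omega^{\pm1}(\Theta)$ at $\alpha_i^{-1}$ is the value of the corresponding rational function. Since $\omega(\Theta^\sharp)=\omega^{-1}(\Theta)$,
\[
\omega(\cL_{A,L})=\prod_{i=1}^gE(\omega,\alpha_i^{-1})\,E(\omega^{-1},\alpha_i^{-1})\,Z(\omega,\alpha_i^{-1})\,Z(\omega^{-1},\alpha_i^{-1}).
\]
Apply \eqref{e:fe} to the last factor. It remains to note that
\[
\prod_{i=1}^gZ(\omega,\alpha_i^{-1})\,Z(\omega,\alpha_i/q)=L(A,\omega,1),
\]
because $\alpha_i^{-1}=\beta_i/q$.
\end{proof}

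\subsection{Proof of the Main Conjecture}\label{su:proof}
By Proposition \ref{p:det}, $\Theta_A^\sharp=Q_A\Delta_A$ with $Q_A\in\La^\times$. Theorem \ref{t:alg} now gives
\[
\chi\big(X_p(A/L)\big)=(\Delta_A\Delta_A^\sharp)=(\Theta_A^\sharp\Theta_A)=(\cL_{A,L}).
\]
This is \eqref{e:imc}, and the proof of Theorem \ref{t:main} is complete. \qed

\subsection{Comparison with \cite{LLTT}}
The summands $X_1$ and $X_2$ are the Frobenius and Verschiebung parts of \cite{LLTT}. There the first is computed from class groups, after enlarging $L$ so that it contains the field of definition of $A[p^\infty]$. The second is obtained from the algebraic functional equation, and the result is then specialized back to $L$. Here the relation $\chi(X_2)=\chi(X_1)^\sharp$ comes from transposing a matrix. The constants are extended only as coefficients, in $K_n\otimes_\FF k$, so we work over $\La$ throughout and have nothing to specialize. At no point do we assume that $X_p(A/L)$ is torsion.

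The interpolation factors agree. In the notation of \cite{LLTT}, $W(\omega^{-1})$ is $\omega(b)^{-1}\tau(\omega^{-1})$, and the product of the factors $E$ is $\omega(\nabla_{A,S})\,\Xi_{S,\omega}$.

\end{document}
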